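\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Exact sequences in the quantum $K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the structure constants of a Schubert product in the
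  equivariant quantum $K$-theory of any flag variety $G/P$ are, up to
  sign, the dimensions of the summands in a resolution of $\C$.
  Pieces of this resolution compute the structure constants of all
  smaller flag varieties $G/Q$, and also the coherent cohomology of
  three-point Gromov-Witten varieties.  It follows that the partial
  sums of the constants lie alternately above and below one, and that
  each term of a product is joined to a cohomological term by a
  saturated chain of terms.  We also obtain a $K$-theoretic form of
  Peterson's comparison theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type, with maximal
torus $T$ and simple roots $\alpha_1,\dots,\alpha_n$, and let $X=G/P$
be one of its flag varieties.  Set $y_i=1-[\C_{-\alpha_i}]\in
K_T(\mathrm{pt})$.  By a \emph{monomial} we mean an element
$\tau=y^Jq^d\cO^w$ of Givental's ring $\QK_T(X)$ \cite{giv00}, where
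$J\in\N^n$, $d$ is an effective degree, and $\cO^w$ is a Schubert
class.  Its degree is $|\tau|=|J|+\int_d c_1(X)+\ell(w)$.  We fix two
Schubert classes for the whole paper and write
\begin{equation}\label{eqn:product}
  \cO^u\star\cO^v=\sum_\tau N_\tau\,\tau\,,\qquad N_\tau\in\Z\,.
\end{equation}
We say that $\tau$ \emph{occurs} if $N_\tau\neq0$, and we call
$e(\tau)=|\tau|-\ell(u)-\ell(v)$ the \emph{excess} of $\tau$.  The
terms of excess zero make up the product in equivariant quantum
cohomology, and those with $J=0$ make up the product in $\QK(X)$.

Several general facts about \eqref{eqn:product} are known.  Only
finitely many degrees $d$ occur \cite{act}.  The coefficients add up
to one.  This was discovered by Buch and Chung \cite{bc}, who proved
it for cominuscule $X$, and it was extended to all $X$ by Buch, Chung,
Li, and Mihalcea \cite{bclm}.  Recently Buch, Chaput, Mihalcea, and
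Perrin \cite{bcmp26} settled the positivity conjecture: the structure
constants are polynomials in the $y_i$, and
$(-1)^{e(\tau)}N_\tau\geq0$.  For $X=G/B$ see also \cite{posGB}.

The sum rule is therefore an alternating sum of natural numbers.  Our
aim is to identify the complex that has this sum as its Euler
characteristic, and to compute its cohomology.  We begin with the
numerical consequences.  Let $\Gamma_d(X_w)$ be the degree $d$ curve
neighborhood of $X_w$, and order the monomials by
\[
  y^Iq^c\cO^x\leq y^Jq^d\cO^w \quad\Longleftrightarrow\quad
  I\leq J,\ \ c\leq d,\ \text{ and }\ X_x\subset\Gamma_{d-c}(X_w)\,.
\]
For $I=J$ this is the quantum Bruhat order.  We say that $\tau$
\emph{covers} $\sigma$, and write $\sigma\lessdot\tau$, if
$\sigma\leq\tau$ and $|\tau|=|\sigma|+1$.

\begin{thm}\label{thm:sum}
  Set $a_k=\sum_{e(\tau)=k}|N_\tau|$, and let $m$ be maximal with
  $a_m\neq0$.  There are integers $b_0,\dots,b_{m-1}\geq1$ such that
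  \[
    \sum_k a_kt^k=1+(1+t)(b_0+b_1t+\dots+b_{m-1}t^{m-1})\,.
  \]
  Moreover, every monomial of positive excess that occurs in
  \eqref{eqn:product} covers another monomial that occurs.  Both
  statements also hold in $\QK(X)$.
\end{thm}

The sum rule is the case $t=-1$.  In general the coefficients of
excess at most $k<m$ add up to $1+(-1)^kb_k$.  The second statement
says that the minimal terms of \eqref{eqn:product} are exactly the
cohomological ones, and that every other term is reached from one of
these without skipping a degree.  For the ordinary $K$-theory of
Grassmannians, statements of this last kind go back to Buch's
Littlewood-Richardson rule \cite{buch}.

Now let $Q\supset P$ be a parabolic subgroup and let $\pi:X\to\bar
X=G/Q$ be the projection.  Write $\bar w$ for the shortest element of
$wW_Q$ and $\bar d=\pi_*d$.  We call $y^Jq^d\cO^w$ a \emph{lift} of
the monomial $\bar\tau=y^Jq^{\bar d}\cO^{\bar w}$.  The numbers
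$N_{\bar\tau}$ and $e(\bar\tau)$ will refer to the product $\cO^{\bar
u}\star\cO^{\bar v}$ in $\QK_T(\bar X)$.  Kato
\cite[Thm.~2.19]{kato} proved that $\tau\mapsto\bar\tau$ is a ring
homomorphism, that is,
\begin{equation}\label{eqn:kato}
  N_{\bar\tau}=\sum_{\tau\text{ lifts }\bar\tau}N_\tau\,.
\end{equation}
For $Q=G$ this is the sum rule.  The right side has terms of both
signs, so \eqref{eqn:kato} does not directly carry positive formulas
from $X$ to $\bar X$.  In quantum cohomology one has instead
Peterson's comparison formula, proved by Woodward \cite{woodward},
which needs only one lift.  A $K$-theoretic substitute was found for
Pieri coefficients of type A by Fan, Guo, Li, and Xiong \cite{fglx}.
The next theorem describes the cancellation in general.

\begin{thm}\label{thm:compare}
  Let $\bar\tau$ be a monomial of $\QK_T(\bar X)$.

  {\rm(a)} List each lift $\tau$ of $\bar\tau$ exactly $|N_\tau|$
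  times.  One can remove $|N_{\bar\tau}|$ entries, all of excess
  $e(\bar\tau)$, so that the remaining entries split into pairs
  $\sigma\lessdot\tau$.  In particular,
  \[
    \sum_{\tau\text{\rm\ lifts }\bar\tau}|N_\tau|\,t^{e(\tau)}
    \ \in\ |N_{\bar\tau}|\,t^{e(\bar\tau)}+(1+t)\,\N[t]\,.
  \]

  {\rm(b)} Suppose that $u=\bar u$ and $v=\bar v$.  Then at most one
  lift $\hat\tau$ with $e(\hat\tau)\geq e(\bar\tau)$ occurs.  If one
  does, then $e(\hat\tau)=e(\bar\tau)$ and
  $|N_{\bar\tau}|\leq|N_{\hat\tau}|$.  Otherwise $N_{\bar\tau}=0$.
\end{thm}

When $e(\bar\tau)=0$ there are no lifts of smaller excess, so the
inequality in (b) is an equality, as in Peterson's formula.  In higher
excess it can be strict.  The relation
$\cO^{s_1}\star\cO^{s_1}=\cO^{s_2s_1}+q_1-q_1\cO^{s_2}$ in
$\QK(\mathrm{Fl}(3))$ projects to
$\cO^{s_1}\star\cO^{s_1}=\cO^{s_2s_1}$ in $\QK(\bP^2)$.  For
$\bar\tau=q$ we have $\hat\tau=q_1\cO^{s_2}$, and this term is paired
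with $q_1$.

The source of these results is the following structure.

\begin{thm}\label{thm:complex}
  There are vector spaces $A_\tau$ of dimension $|N_\tau|$ and linear
  maps $A_\sigma\to A_\tau$ for $\sigma\lessdot\tau$, such that the
  spaces $C^k=\bigoplus_{e(\tau)=k}A_\tau$ form an exact sequence
  \[
    0\to\C\to C^0\to C^1\to\dots\to C^m\to0
  \]
  with the following properties.

  {\rm(a)} For every $Q\supset P$ and every monomial $\bar\tau$ of
  $\QK_T(G/Q)$, the subquotient of $C^\bullet$ formed by the lifts of
  $\bar\tau$ has cohomology only in degree $e(\bar\tau)$, where its
  dimension is $|N_{\bar\tau}|$.

  {\rm(b)} If $A_\tau\neq0$ and $e(\tau)>0$, then the map
  $C^{e(\tau)-1}\to A_\tau$ is not zero.

  {\rm(c)} The quotient of $C^\bullet$ formed by the monomials
  $\sigma\leq q^d\cO^w$ has cohomology $H^*(Y,\cO_Y)$, where
  $Y\subset\Mb_{0,3}(X,d)$ is the Gromov-Witten variety defined by
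  general translates of $X^u$, $X^v$, and $X_w$.
\end{thm}

The spaces $A_\tau$ are essentially the cohomology groups used to
prove positivity in \cite{bcmp26}, following the method of Brion
\cite{brion} and Anderson, Griffeth, and Miller \cite{agm}.  The use
of the map to quasimaps as the source of vanishing is also taken from
\cite{bcmp26}.  We connect these groups by viewing them as the
cellular cochains of a stratification, much as one does with general
flags of hyperplane sections \cite{dcm}.  The two new geometric steps
are a vanishing theorem relative to $\pi$
(Proposition~\ref{prop:relative}) and the existence of functions with
simple poles (Lemma~\ref{lemma:function}).  Part (b) of
Theorem~\ref{thm:compare} adapts Woodward's idea of lifting a curve by
a canonical reduction.

We do not obtain a combinatorial rule for the integers $N_\tau$, such
as the one recently found for the cohomology of flag varieties of type
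A \cite{weight}.  Our complex depends on general translates, and the
pairing in Theorem~\ref{thm:compare} is not explicit.

\section{Quantum $K$-theory}

Fix opposite Borel subgroups $B\subset P$ and $B^-$ that intersect in
$T$.  For a minimal coset representative $w\in W^P$ we have the cell
$X_w^\circ=Bw.P$, its closure $X_w$, and the opposite Schubert variety
$X^w=\overline{B^-w.P}$.  We set $\cO^w=[\cO_{X^w}]$ and
$\cO_w=[\cO_{X_w}]$.  Schubert varieties have rational singularities.
We let $\wt X_w\to X_w$ and $\wt X^w\to X^w$ denote Bott-Samelson
resolutions.  They are equivariant for $B$ and $B^-$ respectively, and
have finitely many $T$-fixed points.  The variety $\wt X_w$ is a tower
of $\bP^1$-bundles, each with a $B$-stable section.  The preimages of
these sections form a normal crossing divisor with complement
$X_w^\circ$.

The stack $\Mb_{0,k}(X,d)$ of stable maps is smooth and irreducible of
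dimension $\dim X+\int_dc_1(X)+k-3$.  Its boundary has normal
crossings and its coarse space is projective \cite{fp,kp}.  Whenever a
stack is treated as a variety, we mean its coarse space.  We have
$\Gamma_0(X_w)=X_w$, and for $d\neq0$ the curve neighborhood
$\Gamma_d(X_w)$ is the image of the map
\begin{equation}\label{eqn:nbhd}
  \ev_1:\ev_2^{-1}(X_w)\to X\,,\qquad
  \ev_2^{-1}(X_w)\subset\Mb_{0,2}(X,d)\,.
\end{equation}
This image is a Schubert variety, and the derived pushforward of the
structure sheaf along \eqref{eqn:nbhd} is $\cO_{\Gamma_d(X_w)}$, see
\cite[\S3]{bcmp13} and \cite[Thm.~3.1]{bm}.  The source of
\eqref{eqn:nbhd} has dimension $\ell(w)+\int_dc_1(X)-1$.  Hence
$\sigma<\tau$ implies $|\sigma|<|\tau|$.

Let $I_d$ denote the equivariant $K$-theoretic Gromov-Witten
invariants, with $I_0(\cO^x,\cO_w)=\chi(\cO^x\cdot\cO_w)$.  The
product $\cO^u\star\cO^v=\sum N^{x,c}q^c\cO^x$ is defined by the
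equations
$I_d(\cO^u,\cO^v,\cO_w)=\sum_{x,c}N^{x,c}I_{d-c}(\cO^x,\cO_w)$.  By
the previous paragraph they take the form
\begin{equation}\label{eqn:def}
  I_d(\cO^u,\cO^v,\cO_w)=\sum_{q^c\cO^x\leq q^d\cO^w}N^{x,c}\,.
\end{equation}

Let $f:(C,p_1,p_2,p_3)\to X$ be a stable map.  Stabilizing the domain
gives a map $\kappa:C\to\bP^1$ that sends the marked points to
$0,1,\infty$.  We call $\kappa^{-1}(\infty)$ the \emph{tail} of $f$.
It is either the point $p_3$ or a curve of non-zero degree.  If we
remove the tail and use the point of attachment as the third marked
point, we obtain a stable map called the \emph{body} of $f$.  Let
$D\subset\Mb_{0,3}(X,d)$ be the reduced divisor where the tail is a
curve.  The maps with irreducible domain form the dense open subset
$\Mor_d(\bP^1,X)$.

Choose an embedding $\bar X\subset\bP(E)$, where $E$ is an irreducible
representation of $G$, and let $\delta$ be the degree of $\bar d$ in
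$\bP(E)$.  There is a morphism
\begin{equation}\label{eqn:quasi}
  \psi:\Mb_{0,3}(X,d)\to\bP\big(E\otimes H^0(\bP^1,\cO(\delta))\big)
\end{equation}
with the following description, see \cite[\S11]{giv96} and
\cite[\S3.1]{bcmp26}.  Write $\pi f$ by polynomials on the component
where $\kappa$ is an isomorphism.  Then, for each $z\in\bP^1$, insert
a base point at $z$ whose multiplicity is the degree of $\pi f$ on
$\kappa^{-1}(z)$.

\section{A vanishing lemma}

For a complex variety $V$ we set $\sH^i(V)=\Gr_F^0H^i_c(V;\C)$, where
$F$ is the Hodge filtration, and
$\epsilon(V)=\sum_i(-1)^i\dim\sH^i(V)$.  We use the following standard
properties \cite{ps}.

\begin{enumerate}
\item[(H1)] The groups $\sH^i$ are contravariant for proper maps and
  satisfy the K\"unneth formula.  A closed subset and its complement
  give a long exact sequence.
\item[(H2)] If $V$ is projective, then the surjection
  $H^i(V;\C)\to\sH^i(V)$ factors through $H^i(V,\cO_V)$.  If $V$ also
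  has rational singularities, then $H^i(V,\cO_V)=\sH^i(V)$
  \cite{kovacs}.
\item[(H3)] Let $\cZ$ be a smooth Deligne-Mumford stack with
  projective coarse space.  Then $H^i(\cZ;\C)$ is pure of weight $i$,
  and $\sH^i(\cZ\smallsetminus\Delta)=H^i(\cZ,\cO(-\Delta))$ for every
  reduced normal crossing divisor $\Delta$ \cite{steenbrink}.
\item[(H4)] If $V$ has quotient singularities and $\wt V\to V$ is a
  resolution, then $\sH^i(V)\to\sH^i(\wt V)$ is injective, by
  Poincar\'e duality.
\end{enumerate}

\begin{lemma}\label{lemma:vanish}
  Let $V$ be an irreducible quasi-projective variety with quotient
  singularities, and let $\varphi:V\to S$ be a proper surjective map
  to an affine variety of dimension $r$.  Assume that the structure
  sheaf of a general fiber has no higher cohomology.  Then
  $\sH^i(V)=0$ for $i\neq r$.
\end{lemma}

\begin{proof}
  General fibers have rational singularities, so by (H4) we may assume
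  that $V$ is smooth.  By Stein factorization we may assume that $S$
  is normal.  Let $S'$ be a normal projective compactification of $S$
  whose boundary is the support of an effective ample Cartier divisor
  $H$.  Extend $\varphi$ to a map $V'\to S'$, where $V'$ is smooth and
  projective and $\Delta=V'\smallsetminus V$ is a simple normal
  crossing divisor.  Since $\varphi$ is proper, $\Delta$ is the
  support of $\varphi^*H$.  For a small rational number $\eta>0$, the
  coefficients of $\Delta-\eta\varphi^*H$ lie strictly between $0$ and
  $1$.  Koll\'ar's theorem \cite[Cor.~10.15]{kollar} now states that
  the sheaves $R^j\varphi_*\,\omega_{V'}(\Delta)$ are torsion free and
  have no higher cohomology.  By Serre duality on a general fiber,
  they have rank zero unless $j=\dim V-r$.  Thus
  $H^j(V',\omega_{V'}(\Delta))=0$ for $j\neq\dim V-r$.  The lemma
  follows from Serre duality and (H3).
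\end{proof}

\section{Gromov-Witten varieties}

We treat equivariance with the mixing spaces of \cite{agm}.  Fix
$K\in\N^n$ such that $J\leq K$ for all monomials that occur in
\eqref{eqn:product}.  From now on we consider only exponents $J\leq
K$.  The product $\bP_K=\prod_i\bP^{k_i}$ is the union of its standard
affine cells $\bA_J$, with closures $\bP_J=\prod_i\bP^{j_i}$.  It
carries a principal $T$-bundle for which $\C_{\alpha_i}$ induces the
pullback of $\cO(1)$ from the $i$-th factor.  Given a $T$-space $V$,
we write $V_J\to\bP_J$ for the associated bundle.  It is trivial over
$\bA_J$.  Since $y_i$ induces the class of a hyperplane, we have
\begin{equation}\label{eqn:mixing}
  \chi(\bP_J,y^I)=1\ \text{ if }I\leq J\,,\qquad
  \chi(\bP_J,y^I)=0\ \text{ otherwise.}
\end{equation}

Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}(B)$.  The
vector bundle $\mathfrak n_K$ is globally generated.  Through the
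exponential map, each element $a$ of $\cA=H^0(\bP_K,\mathfrak n_K)^2$
acts on $(X^2)_K$.  Set $Z=\wt X^u\times\wt X^v$, and let
$\theta_a:Z_K\to(X^2)_K$ be the natural map followed by $a$.  For a
stack $\cW$ over $(X^2)_K$, let $\cW^a$ denote its fiber product with
$\theta_a$.

Since $\mathfrak n+\operatorname{Lie}(B^-)=\operatorname{Lie}(G)$, the
map $\cA\times Z_K\to(X^2)_K$ is smooth.  The same is true if $Z$ is
replaced by a smooth locally closed subvariety that is stable under
$B^-\times B^-$.  Generic smoothness over $\cA$ therefore gives the
following for general $a$.

\begin{enumerate}
\item[(T)] If $\cW$ has pure dimension, then $\cW^a$ is empty or of
  pure dimension $\dim\cW-\ell(u)-\ell(v)$.  A given dense open subset
  of $\cW$, or a given $B^-\times B^-$-stable dense open subset of
  $Z$, has dense preimage in $\cW^a$.  Smoothness, normal crossings,
  and rational singularities pass from $\cW$ to $\cW^a$.
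\end{enumerate}

For rational singularities we use \cite[Lemma~3]{brion}.  We will
apply (T) in countably many cases, and we fix $a$ such that it holds
in all of them.

For $\tau=y^Jq^d\cO^w$ we define
\[
  Y_\tau=\big((\Mb_{0,3}(X,d)\times_X X_w)_J\big)^a
  \quad\text{and}\quad
  \wt Y_\tau=\big((\Mb_{0,3}(X,d)\times_X\wt X_w)_J\big)^a\,,
\]
where the fiber products are taken along $\ev_3$.  This map is
$G$-equivariant, so it is smooth on every boundary stratum.  By (T),
$Y_\tau$ has rational singularities, $\wt Y_\tau$ is a smooth stack,
and both are empty or of pure dimension $e(\tau)$.  The pullbacks of
$D$ and of the boundaries of $\bP_J$ and $\wt X_w$ add up to a reduced
normal crossing divisor $\Delta_\tau\subset\wt Y_\tau$.  Its
complement $U_\tau$ is also a dense open subset of $Y_\tau$.

We say that a point of $Y_\tau$ has \emph{type} $\sigma=y^Iq^c\cO^x$
if it lies over $\bA_I$, its body has degree $c$, and its body sends
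the third marked point to $X_x^\circ$.  The tail then joins
$X_x^\circ$ to $X_w$, so $\sigma\leq\tau$.  Let $S_\sigma\subset
Y_\tau$ be the set of points of type $\sigma$.  Taking the body
defines a map $S_\sigma\to U_\sigma$.

\begin{lemma}\label{lemma:strata}
  Let $\sigma\leq\tau$.  The set $S_\sigma$ is locally closed, its
  closure is contained in $\bigcup_{\rho\leq\sigma}S_\rho$, and
  pullback gives $\sH^*(U_\sigma)\cong\sH^*(S_\sigma)$.
\end{lemma}

\begin{proof}
  If $c=d$, then $Y_\sigma\subset Y_\tau$ and $S_\sigma=U_\sigma$, and
  we set $Y_{\sigma\tau}=Y_\sigma$.  Otherwise let $Y_{\sigma\tau}$ be
  the projective variety of points of $Y_\sigma$ together with a
  two-pointed stable map of degree $d-c$ that joins the image of the
  third marked point to $X_w$.  Gluing gives a finite map
  $Y_{\sigma\tau}\to Y_\tau$ that preserves bodies.  The preimage of
  $S_\sigma$ is the open subset lying over $U_\sigma$, and it maps
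  bijectively onto $S_\sigma$.  This proves the first two claims, and
  shows that this open subset is homeomorphic to $S_\sigma$.

  The map \eqref{eqn:nbhd} for the degree $d-c$ is $B$-equivariant, so
  it is a trivial fibration over $X_x^\circ$.  Our open subset is
  therefore $U_\sigma\times\Phi$, where $\Phi$ is the fiber over
  $x.P$.  This fiber is non-empty and connected, since
  $\ev_{1*}\cO=\cO$.  By proper base change, the map
  $H^i(\Phi;\C)\to H^i(\Phi,\cO_\Phi)$ factors through the analytic
  stalk of $R^i\ev_{1*}\cO$, which is zero for $i>0$.  Thus
  $\sH^*(\Phi)=\C$ by (H2), and the K\"unneth formula gives the last
  claim.
\end{proof}

\begin{lemma}\label{lemma:euler}
  We have $\epsilon(U_\tau)=N_\tau$.
\end{lemma}

\begin{proof}
  The derived pushforward of $\cO_{Z_K}$ along $\theta_a$ has the same
  class as the structure sheaf of $(X^u\times X^v)_K$.  The fiber
  product that defines $Y_\tau$ is Tor-independent, because its
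  factors are Cohen-Macaulay, its base is smooth, and it has the
  expected dimension.  By (H2), \eqref{eqn:def}, and
  \eqref{eqn:mixing},
  \[
    \epsilon(Y_\tau)=\chi(\cO_{Y_\tau})
    =\chi\big(\bP_J,I_d(\cO^u,\cO^v,\cO_w)\big)
    =\sum_{\sigma\leq\tau}N_\sigma\,.
  \]
  Lemma~\ref{lemma:strata} gives
  $\epsilon(Y_\tau)=\sum_{\sigma\leq\tau}\epsilon(U_\sigma)$.  Now use
  induction on $|\tau|$.
\end{proof}

\section{Projections of flag varieties}

Let $L$ be the quotient of $Q$ by its radical.  For a morphism
$g:\bP^1\to\bar X$, the pullback $g^*X\to\bP^1$ is the bundle with
fiber $Q/P$ associated to a principal $L$-bundle.  Its sections are
the maps $f:\bP^1\to X$ with $\pi f=g$.

\begin{lemma}\label{lemma:split}
  Consider a principal $L$-bundle on $\bP^1$.

  {\rm(a)} Given Borel reductions of the fibers over $0$ and $1$, the
  bundle has a reduction to a maximal torus that is compatible with
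  both.

  {\rm(b)} Given a Borel reduction of the fiber over $\infty$, all but
  at most one of the sections of the associated $Q/P$-bundle are moved
  by a group of automorphisms that is isomorphic to $\mathbb G_a$ and
  preserves this reduction.
\end{lemma}

\begin{proof}
  By Grothendieck's theorem the bundle is induced from a cocharacter
  $\lambda$ of a maximal torus, so that a root $\alpha$ gives the line
  bundle $\cO(\langle\alpha,\lambda\rangle)$.  Its automorphisms
  include the centralizer $L_\lambda$ and the exponentials of the
  sections of these line bundles.  Let $R_\lambda$ be the unipotent
  group with roots $\langle\alpha,\lambda\rangle>0$.  The
  automorphisms take arbitrary values in $R_\lambda$ at any two
  points.  We can therefore move two given Borel reductions to points
  that are fixed by $\lambda$.  Each component of this fixed locus is
  a full flag variety of $L_\lambda$, so (a) follows from the Bruhat
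  decomposition of $L_\lambda$.

  For (b) we may assume that the reduction is fixed by $\lambda$.  It
  is preserved by a maximal unipotent subgroup of $L_\lambda$, and by
  the exponentials of the sections with
  $\langle\alpha,\lambda\rangle>0$ that vanish at $\infty$.  Over any
  point $z\neq\infty$ these automorphisms generate a maximal unipotent
  subgroup of $L$, which has only one fixed point in $Q/P$.
\end{proof}

Fix a monomial $\bar\tau=y^Jq^{\bar d}\cO^{\bar w}$.  Let $M$ be the
irreducible variety of triples $(g,x_1,x_2)$, where $g\in\Mor_{\bar
d}(\bP^1,\bar X)$, $x_1\in\pi^{-1}(g(0))$, and $x_2\in\pi^{-1}(g(1))$.

\begin{lemma}\label{lemma:dominant}
  There is a lift $d_0$ of $\bar d$ such that the map
  $\Mor_d(\bP^1,X)\to M$ given by $f\mapsto(\pi f,f(0),f(1))$ is
  dominant for all lifts $d\geq d_0$.
\end{lemma}

\begin{proof}
  Every point of $M$ comes from a three-pointed stable map to $X$:
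  take a section of $g^*X$ and join it to $x_1$ and $x_2$ by rational
  curves in the fibers.  The points that come from a given degree form
  a closed subset of $M$.  As there are countably many degrees, one of
  them, $d_0$, gives all of $M$.  The same holds for $d\geq d_0$, as
  we see by attaching more curves in the fibers.  Finally,
  $\Mor_d(\bP^1,X)$ is dense in $\Mb_{0,3}(X,d)$.
\end{proof}

Choose a lift $d\geq d_0$, define $w$ by $X_w=\pi^{-1}(\bar X_{\bar
w})$, and set $\tau=y^Jq^d\cO^w$.  Every lift $\sigma=y^Jq^c\cO^x$ of
$\bar\tau$ with $c\leq d$ satisfies $\sigma\leq\tau$.  Let $V\subset
Y_\tau$ be the union of the corresponding strata $S_\sigma$.

\begin{prop}\label{prop:relative}
  The set $V$ is open in $Y_\tau$, and $\sH^i(V)=0$ for $i\neq
  e(\bar\tau)$.
\end{prop}

\begin{proof}
  We check the hypotheses of Lemma~\ref{lemma:vanish} for each
  component of $V$.

  \emph{Step 1: a proper map to an affine space.}  The set $V$
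  consists of the points over $\bA_J$ for which $\pi f$ contracts the
  tail and $\pi f(p_3)\in\bar X_{\bar w}^\circ$.  This cell is the
  subset of $\bar X_{\bar w}$ where an extremal weight coordinate
  $\xi\in E^*$ does not vanish.  After trivializing over $\bA_J$, the
  two conditions say that $\xi(\psi(f)(\infty))\neq0$, where $\psi$ is
  the map \eqref{eqn:quasi}.  Hence $V$ is open, and $\psi$ induces a
  proper map $\varphi$ from $V$ to the product of $\bA_J$ with an
  affine space.  Since $\pi^{-1}(\bar X_{\bar w}^\circ)$ is smooth,
  $V$ is the coarse space of a smooth stack.  Its components are
  therefore disjoint and have quotient singularities.  Let $V_0$ be
  one of them.

  \emph{Step 2: the dimension of the image.}  Set $s=\dim(Q/P)$.  By
  (T), a general point of $V_0$ has the following properties: the
  domain of $f$ is irreducible, the map of Lemma~\ref{lemma:dominant}
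  is smooth at $f$, and the point of $Z$ lies over the open
  $B^-\times B^-$-orbit in $\bar X^{\bar u}\times\bar X^{\bar v}$.
  Near such a point, $\varphi$ records the point of $\bA_J$ and the
  map $g=\pi f$.  The fiber of $\varphi$ is then smooth of relative
  dimension
  \[
    \dim\Mor_d(\bP^1,X)-\dim M
    =\textstyle\int_dc_1(X)-\int_{\bar d}c_1(\bar X)-s
  \]
  over a fiber of $Z\to\bar X^{\bar u}\times\bar X^{\bar v}$.  The
  latter has dimension $2s-\ell(u)-\ell(v)+\ell(\bar u)+\ell(\bar v)$.
  Subtracting both numbers from $\dim V_0=e(\tau)$ and using
  $\ell(w)=\ell(\bar w)+s$, we get $\dim\varphi(V_0)=e(\bar\tau)$.

  \emph{Step 3: a torus action on the fibers.}  Let $\Phi$ be a
  general fiber of $V_0\to\varphi(V_0)$.  It is the coarse space of a
  smooth proper stack, and it lies over a point of $\bA_J$ and a
  morphism $g:\bP^1\to\bar X$.  Over this point of $\bA_J$, the map
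  $\theta_a$ consists of maps $\wt X^u\to X$ and $\wt X^v\to X$ that
  are equivariant for conjugates $B_1$ and $B_2$ of $B^-$.  The
  variety $\Phi$ is open and closed in the space of triples
  $(f,z_1,z_2)$, where $f$ is a stable map of degree $d$ with $\pi
  f=g\kappa$, and $(z_1,z_2)\in Z$ maps to $(f(p_1),f(p_2))$.  We
  regard $f$ as a stable map to $g^*X$.

  Let $Q_1$ and $Q_2$ be the stabilizers of $g(0)$ and $g(1)$ in $G$.
  The group $B_i\cap Q_i$ contains a maximal torus of $G$, and its
  image modulo the radical of $Q_i$ is a Borel subgroup.  By
  Lemma~\ref{lemma:split}(a) the $L$-bundle has a compatible reduction
  to a maximal torus $T_L\subset L$.  This torus acts on $g^*X$.  For
  $i=1,2$ there is a maximal torus $T_i\subset B_i\cap Q_i$ that acts
  on the corresponding fiber of $g^*X$ through a surjection $T_i\to
  T_L$.  Let $T'$ be the identity component of $T_1\times_{T_L}T_2$.
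  It surjects onto $T_1$, $T_2$, and $T_L$, and it acts on $\Phi$.

  \emph{Step 4: the cohomology of the fibers.}  At a $T'$-fixed point
  of $\Phi$ there are finitely many choices for $z_1$ and $z_2$.  The
  torus $T_L$ has finitely many fixed points and one-dimensional
  orbits in $Q/P$.  The horizontal component of $f$ must therefore be
  one of finitely many fixed sections.  Every other component is
  either contracted to a fixed point, or covers the closure of a
  one-dimensional orbit in a fiber, with branch points and special
  points only over the two ends.  Once the discrete data are chosen,
  the only moduli are the positions of the special points on the
  horizontal and contracted components.  Up to bijective morphisms,
  $\Phi^{T'}$ is thus a disjoint union of finite quotients of products
  of the spaces $M_{0,k}$.  All Hodge numbers of these spaces have
  type $(p,p)$.

  It follows that the Hodge-Deligne polynomial $E(\Phi^{T'};t_1,t_2)$
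  depends only on $t_1t_2$.  The polynomial of
  $\Phi\smallsetminus\Phi^{T'}$ is divisible by $t_1t_2-1$, because
  this variety can be stratified by $\C^*$-bundles.  Hence
  $E(\Phi;t,t^{-1})$ is constant.  By purity it equals
  $\sum(-1)^{p+p'}h^{p,p'}(\Phi)\,t^{p-p'}$, and the terms with a
  given value of $p-p'$ all have the same sign.  So
  $h^{p,p'}(\Phi)=0$ for $p\neq p'$.  In particular
  $H^i(\Phi,\cO_\Phi)=0$ for $i>0$, and Lemma~\ref{lemma:vanish}
  applies.
\end{proof}

For $Q=P$ we have $V=U_\tau$.  Together with Lemma~\ref{lemma:euler},
this recovers the vanishing theorem of \cite{bcmp26} in the form
\begin{equation}\label{eqn:cell}
  \sH^i(U_\tau)=0\ \text{ for }i\neq e(\tau)\,,\qquad
  \dim\sH^{e(\tau)}(U_\tau)=(-1)^{e(\tau)}N_\tau\,.
\end{equation}

\begin{lemma}\label{lemma:function}
  If $e(\tau)>0$, then every component $\cZ$ of the stack $\wt Y_\tau$
  has a non-constant rational function in
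  $H^0(\cZ,\cO(\Delta_\tau))$.
\end{lemma}

\begin{proof}
  If $\cZ\to\bP_J$ is not constant, then a coordinate of $\bA_J$ has
  the required property.  Suppose that this map is constant and that
  $\cZ\to\wt X_w$ is not.  At the first stage of the Bott-Samelson
  tower where $\cZ$ is not contracted, it maps onto a fiber $\bP^1$.
  We take a coordinate on this fiber with its pole on the section.

  In the remaining case $f(p_3)=x$ is constant on $\cZ$.  Since
  $\sH^0(U_\tau)=0$, the component $\cZ$ is not contained in $U_\tau$,
  so it meets $D$.  Let $\mathbb L$ be the cotangent line bundle at
  $p_3$.  The derivatives $df$ and $d\kappa$ at $p_3$ are sections of
  $\mathbb L\otimes T_xX$ and $\mathbb L\otimes T_\infty\bP^1$.  The
  divisor of $d\kappa$ is $D$, since up to a unit $d\kappa$ is the
  product of the smoothing parameters of the nodes between $p_3$ and
  the body.  Therefore $df/d\kappa$ is a section of $\cO(D)\otimes
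  T_xX$.  At a general point of each component of
  $D\subset\Mb_{0,3}(X,d)$, the point $p_3$ is general on a
  non-constant irreducible tail, so $df\neq0$.  By (T) this also holds
  at a general point of $\cZ\cap D$.  Some coordinate of $df/d\kappa$
  then has a pole, so it is not constant.
\end{proof}

\section{Proof of Theorems 1, 2, and 3}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
  Define $A_\tau=\sH^{e(\tau)}(U_\tau)$.  For a given $\tau$, let
  $Y^k\subset Y_\tau$ be the union of the strata $S_\sigma$ with
  $e(\sigma)\leq k$.  By Lemma~\ref{lemma:strata} it is closed, and
  the strata of excess $k$ are open and closed in $Y^k\smallsetminus
  Y^{k-1}$.  By \eqref{eqn:cell}, the groups $\sH^*(Y^k\smallsetminus
  Y^{k-1})$ vanish except in degree $k$, where we find the sum of the
  spaces $A_\sigma$ with $\sigma\leq\tau$ and $e(\sigma)=k$.  The
  spectral sequence of the filtration therefore reduces to a complex
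  $C^\bullet_{\leq\tau}$ with cohomology
  \begin{equation}\label{eqn:cellular}
    H^*(C^\bullet_{\leq\tau})=\sH^*(Y_\tau)=H^*(Y_\tau,\cO)\,.
  \end{equation}
  The component $A_\rho\to A_\sigma$ of its differential is the
  connecting map of the closed subset $S_\rho\subset S_\rho\cup
  S_\sigma$.  By Lemma~\ref{lemma:strata} it vanishes unless
  $\rho\lessdot\sigma$.  In the same way, for an open union of strata,
  the corresponding summands form a complex that computes $\sH^*$ of
  this union.

  The map $A_\rho\to A_\sigma$ does not depend on $\tau\geq\sigma$.
  Indeed, the proper maps $Y_\sigma\leftarrow Y_{\sigma\tau}\to
  Y_\tau$ preserve bodies, and both induce isomorphisms on $\sH^*$ of
  the strata of type $\sigma$.  A class in $A_\rho$ has the same
  pullback to $Y_{\sigma\tau}$ along either route, so the claim
  follows from the naturality of connecting maps.  The complexes
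  $C^\bullet_{\leq\tau}$ are thus quotients of a single complex
  $C^\bullet$.

  To prove (a), choose $d$ in Proposition~\ref{prop:relative} so large
  that all lifts of $\bar\tau$ that occur are below $\tau$.  The
  subquotient in (a) then computes $\sH^*(V)$, so its cohomology lies
  in degree $e(\bar\tau)$.  Its Euler characteristic is $N_{\bar\tau}$
  by \eqref{eqn:kato}.  For $Q=G$ this says that the subquotient with
  a fixed exponent $J$ is exact when $J\neq0$, and has cohomology $\C$
  in degree zero when $J=0$.  Filtering $C^\bullet$ by $|J|$ gives the
  exact sequence in the theorem.

  For (b), set $k=e(\tau)$.  By \eqref{eqn:cellular} the cokernel of
  $C^{k-1}\to A_\tau$ is $H^k(Y_\tau,\cO)$.  This equals $H^k(\wt
  Y_\tau,\cO)$, since $\wt Y_\tau\to Y_\tau$ is a birational map of
  varieties with rational singularities.  By (H3) and Serre duality it
  is enough to show that the inclusion
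  \[
    H^0(\wt Y_\tau,\omega)\subset
    H^0(\wt Y_\tau,\omega(\Delta_\tau))=A_\tau^*
  \]
  is strict.  Choose a component $\cZ$ with
  $H^0(\cZ,\omega(\Delta_\tau))\neq0$.  If this space were equal to
  $H^0(\cZ,\omega)$, then it would be stable under multiplication by
  the function of Lemma~\ref{lemma:function}.  This operator would
  have an eigenvector, and the function would be constant.

  Finally, let $J=0$.  By Tor-independence and base change, $Y_\tau$
  has the same coherent cohomology as the Gromov-Witten variety of
  $X_w$ and the translates of $X^u$ and $X^v$ by $a$.  These
  translates are general, as $\exp(\mathfrak n)B^-$ is dense in $G$.
  So (c) follows from \eqref{eqn:cellular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
  Let $b_k$ be the rank of $C^k\to C^{k+1}$.  Exactness gives
  $a_0=1+b_0$ and $a_k=b_{k-1}+b_k$ for $k>0$.  By
  Theorem~\ref{thm:complex}(b), $a_{k+1}\neq0$ implies $b_k\geq1$, and
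  hence $a_k\neq0$.  Descending induction shows that
  $b_0,\dots,b_{m-1}\geq1$.  The statement about covers is immediate
  from the same part of Theorem~\ref{thm:complex}.  For $\QK(X)$ we
  use the quotient of $C^\bullet$ formed by the monomials with $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
  Choose a basis of $A_\tau$ for each lift $\tau$ of $\bar\tau$.  This
  gives bases $\mathcal B_k$ for the terms of the complex in
  Theorem~\ref{thm:complex}(a).  Call its differentials $\partial_k$.
  Choose $\mathcal B'_k\subset\mathcal B_k$ such that the image of
  $\partial_{k-1}$ projects isomorphically onto the span of $\mathcal
  B'_k$.  The other basis vectors span a complement of this image, so
  a subset $\mathcal B''_k$ of them is mapped to a basis of the image
  of $\partial_k$.  The submatrix of $\partial_k$ with columns
  $\mathcal B''_k$ and rows $\mathcal B'_{k+1}$ is invertible.  A
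  non-zero term of its determinant pairs these two sets along covers.
  The number of unpaired vectors in degree $k$ is the dimension of the
  $k$-th cohomology group.  This proves (a).

  Assume now that $u=\bar u$ and $v=\bar v$, so that $X^u$ and $X^v$
  are unions of fibers of $\pi$.  For a lift $\sigma=y^Jq^c\cO^x$ of
  $\bar\tau$, set
  \[
    M_\sigma=\{f\in\Mor_c(\bP^1,X) : f(\infty)\in X_x^\circ\}\,,
  \]
  and define $M_{\bar\tau}$ in the same way.  These varieties are
  irreducible, and $\dim M_\sigma-\dim
  M_{\bar\tau}=e(\sigma)-e(\bar\tau)$.  Consider the map
  $\pi_\sigma:M_\sigma\to M_{\bar\tau}$.  For $g\in M_{\bar\tau}$, the
  group $B$ determines a Borel reduction over $\infty$, and a
  connected group of automorphisms that preserves this reduction acts
  on $\pi_\sigma^{-1}(g)$.  By Lemma~\ref{lemma:split}(b), all but at
  most one point of $\bigcup_\sigma\pi_\sigma^{-1}(g)$ lie on a
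  non-constant image of $\bA^1$ contained in a fiber
  $\pi_\sigma^{-1}(g)$.  In particular, there is at most one lift
  $\sigma$ for which $\pi_\sigma$ is dominant and generically finite.

  Suppose that $\pi_\sigma$ is not generically finite, so that none of
  its fibers has an isolated point.  We claim that $N_\sigma=0$.
  Forgetting the point of $Z$ maps $U_\sigma$ properly and
  birationally onto its image $U'$.  The intersection of $U'$ with
  $\bA_J\times M_\sigma$ is dense in $U'$, and by the assumption on
  $u$ and $v$ it is a union of fibers of
  $\mathrm{id}\times\pi_\sigma$.  Hence, in each component of $U'$,
  the non-constant images of $\bA^1$ are not contained in a countable
  union of proper closed subsets.  By properness the same holds in a
  resolution $\wt U$ of $U_\sigma$.  Every component of $\wt U$ is
  thus dominated by a family of affine lines, so it has no non-zero
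  logarithmic form of top degree \cite[\S5]{km}.  By (H3), Serre
  duality, and (H4), we get $A_\sigma=0$, as claimed.

  It follows that $\pi_\sigma$ is generically finite for every lift
  $\sigma$ that occurs.  So $e(\sigma)\leq e(\bar\tau)$.  Equality
  makes $\pi_\sigma$ dominant, which happens for at most one $\sigma$.
  The remaining assertions of (b) now follow from (a).
\end{proof}

\end{document}
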